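\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\mathbf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\tp}{\tilde p}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}

\title{\bf Half Currents and the Dynamical $RLL$ Relation\\
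for Elliptic Algebras\\ with Arbitrary Structure Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kojima and Konno assembled contour integrals of the elliptic currents of
$U_{q,p}(A_2^{(2)})$ into a $3\times3$ $L$-operator satisfying a dynamical
$RLL$ relation. We prove such a theorem for the elliptic algebra attached to any
matrix of rational structure functions, at any level, and for any auxiliary module
with finite dimensional weight spaces and weights bounded below. This covers all
twisted and untwisted affine types, and also toroidal and quiver algebras. The half
currents are finite sums of iterated integrals with theta function kernels. The
elliptic $R$ matrix is produced by the same construction. The relation holds as a
power series in $p$, and analytically for small $|p|$ under a growth condition.
For $A_{2n}^{(2)}$ we give all half currents of the vector representation in closed form.
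\end{abstract}

\section{Introduction}

A face type elliptic quantum group can be described by elliptic currents, which
are convenient for building representations, or by an $L$-operator satisfying a
dynamical $RLL$ relation, which is what the lattice models require. The two are
linked by the half currents. These are contour integrals of the elliptic currents
against theta functions, and they serve as Gauss coordinates of the $L$-operator.
The link was established for $\widehat{\mathfrak{sl}}_2$ in \cite{EF,JKOS2} and
for $\widehat{\mathfrak{sl}}_N$ in \cite{KK1,K}. Kojima and Konno
\cite[Theorem 5.1]{KK} established it for $A_2^{(2)}$ with the three dimensional
auxiliary space. Their proof starts from a given $R$ matrix and compares the $RLL$
relation with the commutation relations of the half currents entry by entry.

Less is known for other algebras. The twistor of \cite{JKOS1} gives an $L$-operator
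for every affine algebra, but not in terms of the elliptic currents, and it relies
on Chevalley generators. For $U_{q,p}(B_N^{(1)})$ the existence of the $L$-operator
is assumed in \cite{KO}. For toroidal $\mathfrak{gl}_1$ and $\mathfrak{gl}_N$,
Konno and Smirnov \cite{KS1,KS2} obtain $L$-operators in particular representations
from the elliptic stable envelopes of \cite{AO}.

In this paper we remove the restrictions on both the algebra and the auxiliary
space. The input is a matrix of rational functions with $g_{ij}(x)g_{ji}(1/x)=1$.
For every auxiliary module $V$ and every restricted module $M$, of any level, we
define half currents by explicit iterated integrals. We then prove that
$L(z)=F^+(z)K^+(z)E^+(z)$ satisfies
\[
R_{12}^{[3]}(z_1/z_2)\,L_1(z_1)\,L_2^{[1]}(z_2)
=L_2(z_2)\,L_1^{[2]}(z_1)\,R_{12}(z_1/z_2),
\]
where $[k]$ denotes the dynamical shift (Theorem \ref{main}). No $R$ matrix has to
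be known in advance. For $A_{2n}^{(2)}$ this answers, as far as the $L$-operator is
concerned, the first problem in \cite[Section 7]{KK}.

The proof combines several known ideas. We factorize the canonical element of the
current algebra, as Enriquez and Felder \cite{EF} did for $\mathfrak{sl}_2$; see
also \cite{EKP,PRS}. The factors are found from a linear difference equation of the
type used in \cite{ABRR,JKOS1}. Their finiteness comes from the slope subalgebras of
Negu\c t \cite{N2}, who developed the trigonometric theory at level zero for general
structure functions; dynamical Weyl groups in that setting are studied in \cite{Zhu}.
The $RLL$ relation is obtained by going round six chambers, as in \cite{MO}.
The main difficulty is that no class of modules carries the whole calculation. The
canonical element diverges on a pair of auxiliary modules, and the dynamical $R$
matrix may diverge on a pair of restricted modules. We therefore split the $RLL$
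relation into six triangular identities, prove these on restricted modules, and
lift them to the algebra itself.

Section 2 introduces the quantum loop algebra. Section 3 defines the elliptic
currents, the twistor and the $R$ matrix. The half currents are constructed in
Section 4, and the $RLL$ relation is proved in Section 5. Section 6 treats
$A_{2n}^{(2)}$, and Section 7 lists what is left open. Three appendices contain the
proofs of the structural results, of the cocycle condition and of convergence.

\section{The Quantum Loop Algebra $U$}

\subsection{Notations}

Except in Section 5.3, $p$ is an indeterminate, as in \cite{K}. We set
\begin{equation}
\theta_p(x)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Phi_p(x,s)=\sum_{n\in\Z}\frac{x^n}{1-sp^n}
=\frac{(p;p)_\infty^2\,\theta_p(sx)}{\theta_p(s)\,\theta_p(x)} .
\end{equation}
The series is the expansion in $|p|<|x|<1$. The symbol $\oint$ means the constant
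term in the integration variables.

\begin{df}[\bf Structure functions]
Let $I$ be a finite set and $l_i$ $(i\in I)$ positive integers. Structure functions
are rational functions $g_{ij}$ $(i,j\in I)$ such that
\begin{equation}
g_{ij}(x)\,g_{ji}(1/x)=1,\qquad g_{ij}(0)\ne0,\infty,\qquad g_{ij}(x)\in\C(x^{l_i}).
\end{equation}
\end{df}

Let $Q=\bigoplus_i\Z\alpha_i$ and $Q_+=\sum_i\Z_{\ge0}\alpha_i$. We fix an abelian
group $\Lambda\supset Q$ with a bicharacter $\chi:\Lambda\times\Lambda\to\C^\times$.
For $m>0$ we fix finite dimensional spaces $\h_m,\h_{-m}$ in duality, and vectors
$h_{i,\pm m}\in\h_{\pm m}$ which vanish for $l_i\nmid m$ and are otherwise linearly
independent. We require
\[
g_{ij}(x)=\chi(\alpha_i,\alpha_j)\exp\sum_{m>0}(h_{i,m},h_{j,-m})\,x^m .
\]
Such a choice always exists, since every square matrix is a corner of an invertible
one. A \emph{weight} is a triple $\nu=(\mu,d,C)\in\Lambda\times\Z\times\C^\times$. We
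call $d$ the degree and $C$ the level; $C$ is $q^c$ in \cite{KK}, so that
``level zero'' means $C=1$.

\subsection{Drinfeld currents}

Put $e_i(z)=\sum e_{i,n}z^{-n}$, $f_i(z)=\sum f_{i,n}z^{-n}$ and $\delta_i(z)=\sum z^n$,
with $n\in l_i\Z$. The free algebras on the $f_{i,n}$ and on the $e_{i,n}$ are paired by
\begin{equation}\label{pair}
\la f_{j_1}(w_1)\cdots f_{j_k}(w_k),\,e_{i_1}(z_1)\cdots e_{i_k}(z_k)\ra
=\sum_\sigma\prod_a\delta_{i_a}\Bigl(\frac{z_a}{w_{\sigma(a)}}\Bigr)
\prod_{\substack{a<b\\ \sigma(a)>\sigma(b)}}g_{i_bi_a}\Bigl(\frac{z_a}{z_b}\Bigr)^{-1}.
\end{equation}
Here $\sigma$ runs over the permutations with $j_{\sigma(a)}=i_a$, and $g(x)^{-1}$ is
expanded at $x=0$. Define
\begin{equation}
\begin{aligned}
r\bigl(f_{i_1}(z_1)\cdots f_{i_k}(z_k)\bigr)&=\textstyle\sum_S\prod g_{i_ai_b}(z_b/z_a)^{-1}\,f_S\otimes f_{S^c},\\
r\bigl(e_{i_1}(z_1)\cdots e_{i_k}(z_k)\bigr)&=\textstyle\sum_S\prod g_{i_bi_a}(z_a/z_b)^{-1}\,e_S\otimes e_{S^c}.
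\end{aligned}
\end{equation}
Here $S\subset\{1,\dots,k\}$, $f_S$ and $e_S$ are the corresponding subwords, and the
products run over $a<b$ with $a\notin S$, $b\in S$. The map $r$ is coassociative, and
\begin{equation}\label{hopf}
\la y,x_1x_2\ra=\la r(y),x_1\otimes x_2\ra,\qquad
\la y_1y_2,x\ra=\la y_1\otimes y_2,r(x)\ra .
\end{equation}
We write $r(u)=\sum u'\otimes u''$, and call $u'$ and $u''$ the left and right factors of $u$.

Let $U^-$ and $U^+$ be the quotients of the two free algebras by the radicals of
\eqref{pair}. After clearing denominators they satisfy
\begin{equation}\label{exch}
e_i(z)e_j(w)=g_{ij}(w/z)\,e_j(w)e_i(z),\qquad
f_i(z)f_j(w)=g_{ij}(w/z)^{-1}f_j(w)f_i(z).
\end{equation}
Let $D_{ij}$ be the product of the numerator and the denominator of $g_{ij}$, and
$D(z)=\prod_{a<b}D_{i_ai_b}(z_b/z_a)$. By \eqref{pair}, for $x\in U^+$,
\begin{equation}\label{rho}
\rho(x)=D(z)\,\la f_{i_1}(z_1)\cdots f_{i_k}(z_k),x\ra
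\end{equation}
is a Laurent polynomial. By \eqref{exch}, $\rho$ is injective on $U^+_\beta$, where
$\beta=\sum_a\alpha_{i_a}$. The same holds with $e$ and $f$ interchanged.

\begin{df}[\bf The algebra $U$]
The algebra $U$ is generated by $U^+$, $U^-$ and the bosons $\h_m$ $(m\ne0)$. As in
\cite[Chapter 23]{L}, the Cartan torus is replaced by idempotents $1_\nu$, so that all
modules are weight modules. The generators $e_{i,n}$, $f_{i,n}$, $\h_n$ change
$(\mu,d)$ by $(\alpha_i,n)$, $(-\alpha_i,n)$, $(0,n)$ and preserve $C$. We impose
$[\h_m,\h_n]=0$ for $m+n\neq0$ and, for $h\in\h_m$, $h'\in\h_{-m}$, $m>0$,
\begin{gather*}
[h,h']=(h,h')(C^m-C^{-m}),\\
[h,e_j(z)]=(h,h_{j,-m})z^me_j(z),\qquad [h',e_j(z)]=(h_{j,m},h')(Cz)^{-m}e_j(z),\\
[h,f_j(z)]=-(h,h_{j,-m})(Cz)^mf_j(z),\qquad [h',f_j(z)]=-(h_{j,m},h')z^{-m}f_j(z),\\
[e_i(z),f_j(w)]=\delta_{ij}\bigl(\delta_i(z/Cw)\psi_i^+(z)-\delta_i(Cz/w)\psi_i^-(w)\bigr),
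\end{gather*}
where
$\psi_i^+(z)=\chi(\alpha_i,\mu)\exp(\sum_{m>0}h_{i,m}z^{-m})$ and
$\psi_i^-(z)=\chi(\mu,\alpha_i)^{-1}\exp(-\sum_{m>0}h_{i,-m}z^m)$.
\end{df}

Moving $\psi^\pm$ to the ends of a word gives, for $y\in U^-$ and $x\in U^+$,
\begin{align}
[e_i(z),y]&=\textstyle\sum\la y'',e_i(z/C)\ra\,y'\psi_i^+(z)-\sum\la y',e_i(Cz)\ra\,\psi_i^-(Cz)y'',\label{C1}\\
[x,f_i(z)]&=\textstyle\sum\la f_i(Cz),x'\ra\,\psi_i^+(Cz)x''-\sum\la f_i(z/C),x''\ra\,x'\psi_i^-(z).\label{C2}
\end{align}
Let $H^\pm$ be the symmetric algebra of $\bigoplus_{m>0}\h_{\pm m}$. Then
\begin{equation}\label{PBW}
U1_\nu\cong H^-\otimes U^-\otimes U^+\otimes H^+ .
\end{equation}
Indeed, with the free algebras in place of $U^\pm$ the relations are reordering rules
compatible with the Jacobi identity. The radicals are stable under $\ad\h_m$ and under
the partial pairings in \eqref{C1} and \eqref{C2}, so the decomposition descends.

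The operators $\ad\h_m$ multiply a product of currents by power sums of its variables.
They therefore generate an action on $U^\pm_{\pm\beta}$ of the ring of \emph{symmetric
polynomials}, by which we mean Laurent polynomials in the $z_a^{l_{i_a}}$ that are
symmetric in the variables of each colour $i$.

For $l_i=1$ and $C=1$ these are the quantum loop algebras of \cite{N1,N2}, which include
toroidal and quiver algebras. The integers $l_i$ allow for twisted algebras; compare
\cite{CJKT,NW}.

\subsection{The canonical element}

A module is \emph{restricted} if it has a single level and its degrees are bounded above.
Let $\kappa_m$ be the canonical element of $\h_m\otimes\h_{-m}$ $(m\neq 0)$, and put
\[
\Pi=\chi(\mu_2,\mu_1)\,C_1^{d_2}C_2^{d_1},\qquad \cK=\Pi\exp\sum_{m>0}\kappa_m .
\]
The tensor product of restricted modules is defined by the Drinfeld coproduct
\begin{gather*}
\Delta(h)=h\otimes1+C^m\otimes h,\qquad \Delta(h')=h'\otimes C^{-m}+1\otimes h',\\
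\Delta e_i(z)=e_i(z)\otimes1+\psi_i^+(z)\otimes e_i(z/C_1),\qquad
\Delta f_i(z)=1\otimes f_i(z)+f_i(z/C_2)\otimes\psi_i^-(z).
\end{gather*}
The last terms are $\cK(1\otimes e_i(z))\cK^{-1}$ and $\cK(f_i(z)\otimes1)\cK^{-1}$. Hence
\begin{equation}\label{Dr}
\Delta(x)=\textstyle\sum\cK(1\otimes x')\cK^{-1}(x''\otimes1),\qquad
\Delta(y)=\sum\cK(y'\otimes1)\cK^{-1}(1\otimes y'').
\end{equation}
We write $X_{ab,c}$ and $X_{a,bc}$ for the action of a two-fold tensor $X$ on
$(M_a\otimes M_b)\otimes M_c$ and on $M_a\otimes(M_b\otimes M_c)$.

Operators on tensor products are regarded as matrices of blocks between products of
weight spaces. An operator is \emph{triangular} for an ordering of two or three factors if
it preserves the total weight, lowers the $\Lambda$-weight of the first factor by elements
of $Q_+$, and raises that of the last factor by elements of $Q_+$. On restricted modules,
products of such operators involve only finite sums.

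Define graded subspaces of $U^\pm$ by the following conditions.
\[
\begin{array}{ll}
A^-:\ \text{left factors have degree}\ge0,\quad&
B^-:\ \text{nonscalar right factors have degree}<0,\\
A^+:\ \text{left factors have degree}\le0,&
B^+:\ \text{nonscalar right factors have degree}>0.
\end{array}
\]
The next three propositions are proved in Appendix \ref{appA}. The first, and the
decomposition behind the third, follow the slope method of \cite{N2}. The second is the
usual property of a Drinfeld double, in the form of \cite[Chapter 4]{L}.

\begin{prop}\label{slope}
$A^\pm$ and $B^\pm$ are subalgebras with finite dimensional homogeneous components. The
multiplication maps $B^\pm\otimes A^\pm\to U^\pm$ and $A^\pm\otimes B^\pm\to U^\pm$ are
bijective. For $u^\pm\in B^\pm$ and $v^\pm\in A^\pm$ we have
$\la u^-v^-,u^+v^+\ra=\la u^-,u^+\ra\la v^-,v^+\ra$.
\end{prop}

Let $\cA$ and $\cB$ be the canonical elements of $A^-\otimes A^+$ and $B^-\otimes B^+$.
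Their homogeneous components are finite sums. On restricted modules we define the
triangular operators
\[
\Theta=\cB\cA,\qquad \cR=\cK_{21}\Theta .
\]

\begin{prop}\label{qt}
On restricted modules $\Theta$ commutes with $\Delta(\h_m)$, and
\[
\cR\Delta=\Delta^{\rm op}\cR,\qquad \cR_{12,3}=\cR_{13}\cR_{23},\qquad
\cR_{1,23}=\cR_{13}\cR_{12}.
\]
In particular $\cR$ satisfies the Yang--Baxter equation.
\end{prop}

\begin{prop}\label{faith}
Every nonzero element of $U1_\nu$ acts nontrivially on some restricted module.
\end{prop}

\noindent{\it Remark.} Take Drinfeld's structure functions of a twisted or untwisted
affine algebra $\mathfrak g$, with $0<q<1$. The Serre relations are known to lie in the
radical of \eqref{pair}, so by \cite{Be,Da} the $U^\pm$ are quotients of the current
subalgebras of $U_q(\mathfrak g)$. They are in fact equal to them. The module
$U\otimes_{\mathsf P}\C$, with $\mathsf P$ as in Appendix \ref{appA}, is a highest weight
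$U_q(\mathfrak g)$-module for a suitable Borel subalgebra, hence a Verma module when its
weight is generic. After lowering all modes sufficiently, a nonzero element of a current
subalgebra acts nontrivially on it. Thus weight modules over $U_q(\mathfrak g)$ are $U$-modules.

\section{The Elliptic Algebra and the Twistor}

\subsection{Elliptic currents}

Put $\tp=pC^2$ and
\[
u_i^-(z;p)=\exp\sum_{m>0}\frac{p^m h_{i,m}z^{-m}}{1-p^m},\qquad
u_i^+(z;p)=\exp\Bigl(-\sum_{m>0}\frac{p^m h_{i,-m}z^m}{1-p^m}\Bigr).
\]

\begin{df}[\bf Elliptic currents]
$E_i(z)=u_i^-(z;p)\,e_i(z)$ and $F_i(z)=f_i(z)\,u_i^+(z;\tp)$.
\end{df}

These currents satisfy \eqref{exch} with each linear factor $1-\xi x$ of $g_{ij}(x)$
replaced by $\theta_p(\xi x)$ for $E$ and by $\theta_{\tp}(\xi x)$ for $F$. Also
$[E_i(z),F_j(w)]=u_i^-(z;p)[e_i(z),f_j(w)]u_j^+(w;\tp)$. This is the dressing of
\cite{JKOS2,KK}, with creation and annihilation operators interchanged and without the
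auxiliary zero modes. Our $(p,\tp)$ is $(p^*,p)$ there. The dressing is implemented by
\[
\cD=\exp\Bigl(-\sum_{m>0}\frac{p_1^m}{1-p_1^m}\,\kappa_{-m}\Bigr),\qquad p_1=pC_1^2 .
\]
Writing $X^\cD=\cD X\cD^{-1}$, we have
\begin{equation}\label{dress}
(f_i(z)\otimes1)^\cD=f_i(z)\otimes u_i^-(z;p_1),\qquad
(1\otimes e_i(z))^\cD=u_i^+(z;p_1)\otimes e_i(z).
\end{equation}

\subsection{The twistor}

Let $\lambda_i$ $(i\in I)$ be indeterminates, the dynamical parameters. We write $X^{[k]}$
for the result of substituting in $X$
\[
\lambda_i\mapsto\lambda_i\,\chi(\alpha_i,\mu_k)\chi(\mu_k,\alpha_i),\qquad p\mapsto pC_k^2,
\]
where $(\mu_k,d_k,C_k)$ is the weight of the $k$-th tensor factor. Extend
$\alpha_i\mapsto\lambda_i$ to a character $\lambda^\mu$ of $\Lambda$ with values in an
algebraic closure of $\C(\lambda)$; the choice will not matter. Let $Z$ act on the weight
$(\mu,d,C)$ by
\[
\zeta(\mu)\,(pC^2)^d,\qquad \zeta(\mu)=\lambda^\mu\chi(\mu,\mu),
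\]
and let $\tau$ be conjugation by $Z\otimes1$.

Consider formal sums $X=\sum_{\beta\in Q_+}X_\beta$ with $X_\beta=\sum_{n\in\Z}X_{\beta,n}$.
Here $X_{\beta,n}$ preserves the total weight and changes the weight of the first factor by
$(-\beta,n)$. It is a power series in $p$, each coefficient being a finite combination of
tensor products of monomials in the generators, with coefficients in $\C(\lambda)$ that may
depend on the weights. Let $\cT_\pm$ consist of the sums with
\[
X_{\beta,n}\equiv0\mod p^{\max(0,\mp n)} .
\]
Both are rings, and $\cA\in\cT_+$, $\cB\in\cT_-$, $\cD\in\cT_+\cap\cT_-$. If
$X\in\cT_+\cap\cT_-$, each $X_\beta$ is a finite sum modulo any power of $p$.

\begin{lem}
There is a unique $G\in\cT_+\cap\cT_-$ with $G_0=1$ and $G=\tau(G)\,\tau(\cA^\cD)\,\cB^\cD$.
\end{lem}

\begin{proof}
The map $\tau$ multiplies $X_{\beta,n}$ by $sp_1^n$ with $s\in\lambda^{-\beta}\C^\times$. So
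$\tau$ maps $\cT_+$ to $\cT_-$, and for $\beta\ne0$ the operator $(1-\tau)^{-1}$ maps
$\cT_-$ to $\cT_+\cap\cT_-$. With $Y=\tau(\cA^\cD)\cB^\cD\in\cT_-$, the equation is the recursion
\begin{equation}\label{Grec}
G_\beta=(1-\tau)^{-1}\sum_{\beta'<\beta}\tau(G_{\beta'})\,Y_{\beta-\beta'} .
\end{equation}
This proves existence and uniqueness.
\end{proof}

\begin{df}[\bf Twistor]
We set
\begin{equation}\label{defF}
J=G\cA^\cD,\qquad \cF=J\cD=G\cD\cA,\qquad \cF^\vee=G\cD\cB^{-1}\cK_{21}^{-1}.
\end{equation}
\end{df}

By construction $\tau(J)=G(\cB^\cD)^{-1}$. Since
$\cD=\tau(\cD)\exp\sum_{m>0}\kappa_{-m}$, on restricted modules we have
\begin{equation}\label{ABRR}
\cF=\tau(\cF)\,\Pi_{21}^{-1}\cR,\qquad \cF^\vee=\cF\cR^{-1}.
\end{equation}
The following consequence is proved in Appendix \ref{appB}.

\begin{prop}\label{cocycle}
On restricted modules, $\cF_{12}\,\cF_{12,3}=\cF_{23}^{[1]}\,\cF_{1,23}$.
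\end{prop}

\subsection{The $R$ matrix}

An \emph{auxiliary module} $(\pi,V)$ is a $\Lambda$-graded representation of the relations
of $U$ with $C=1$, whose weight spaces are finite dimensional and whose weights lie in
finitely many cones $\mu+Q_+$. It carries no degree. We make $V_z=V[z^{\pm1}]$ a $U$-module
by letting a generator $u$ of degree $n$ act as $z^n\pi(u)$. Put
\begin{equation}\label{defR}
\bR=\cF_{21}(\cF^\vee)^{-1}=J_{21}\cdot\cD_{21}\cK_{21}\cD^{-1}\cdot\tau(J)^{-1}.
\end{equation}
This is defined on $V_z\otimes M$ for every $U$-module $M$, because the weight of $V$ is
first lowered and then raised. Its image on $V_{1,z_1}\otimes V_{2,z_2}$ is denoted by
$R(z)$, $z=z_1/z_2$. The middle factor of \eqref{defR} is an explicit exponential. The outer
factors are elliptic in the following sense.

\begin{prop}\label{ell}
On each weight space of $V_1\otimes V_2$, the series $\cA$ and $\cB^{-1}$ are expansions of
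one rational function of $z$. Every entry of $J-1$ is a finite linear combination, over
$\C(\lambda)[[p]]$, of functions $(z\partial_z)^j\Phi_p(z/\xi,s)$ with $\xi\in\C^\times$.
\end{prop}

\begin{proof}
We commute with the bosons, as in \cite{GTW}. Let $h\in\h_m$, $m>0$. By Propositions
\ref{qt} and \ref{faith}, $N=\cA\Delta(h)\cA^{-1}$ equals $\cB^{-1}\Delta(h)\cB$. The degree
of the first leg is bounded below in one expression and above in the other, so each
$N_\beta$ is a finite sum. The difference $X=\cA-\cB^{-1}$ satisfies
\[
[X_\beta,\Delta(h)]=\sum_{\beta'<\beta}N_{\beta-\beta'}X_{\beta'} .
\]
Call a series in $z$ torsion if a nonzero polynomial kills it. We show by induction that
$X_\beta$ is torsion; by the induction hypothesis the right hand side is. Choose a colour $i$
occurring in $\beta$. The operators $\ad\Delta(h)$ include the differences between the two
legs of all positive power sums of the variables $z_a^{l_i}$ of colour $i$. By Newton's
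identities, the ideal they generate contains the difference of the products of these
variables. On the finite dimensional image of $U^-_{-\beta}\otimes U^+_\beta$ this difference
acts as $T_2-z^nT_1$, with $n>0$ and $T_2$ invertible. Hence $(T_2-z^nT_1)X_\beta$ is
torsion, and so is $X_\beta$. This proves the first statement.

A torsion series is a finite combination of derivatives of delta functions $\delta(z/\xi)$,
where $\delta(z)=\sum_{n\in\Z}z^n$. Since $G$ and $\cD$ are Laurent polynomials modulo any
power of $p$, the same is true of $(1-\tau)J=GX^\cD$. Finally
$(1-\tau)^{-1}\delta(z/\xi)=\Phi_p(z/\xi,s)$.
\end{proof}

\section{Half Currents}

Let $V$ be an auxiliary module and $M$ a restricted module of level $C$. We define the
\emph{total currents} on $V_z\otimes M$ by
\begin{equation}\label{total}
1-\sE(z)=(\cA^{-1}\cB^{-1})^\cD,\qquad 1+\sF(z)=\bigl((\cB\cA)^\cD\bigr)_{21}.
\end{equation}
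They are well defined, because in both products the factor that raises the degree of $M$ acts
first. They are built from the elliptic currents as follows.

\begin{prop}\label{currents}
Each matrix element of $\sF(z)$ with respect to $V$ is a finite linear combination, over
$\C[[p]]$, of partial derivatives of
$D(t)F_{i_1}(zt_1)\cdots F_{i_k}(zt_k)$ at points $t\in(\C^\times)^k$. The points and the
coefficients depend on $M$ only through $C$. The same holds for $\sE(z)$ with the currents $E_i$.
\end{prop}

\begin{proof}
Take homogeneous $\om\in M$ and $\om^*\in M^*$, and set
\[
x_0=(\om^*\otimes1)\,\cB\cA\,(\om\otimes1)\in U^+,\qquad
y_0=(1\otimes\om^*)\,\cA^{-1}\cB^{-1}(1\otimes\om)\in U^- .
\]
We claim that, as rational functions,
\begin{equation}\label{corr}
\begin{aligned}
\la f_{i_1}(t_1)\cdots f_{i_k}(t_k),x_0\ra&=\om^*\bigl(f_{i_1}(t_1)\cdots f_{i_k}(t_k)\,\om\bigr),\\
\la y_0,e_{i_1}(t_1)\cdots e_{i_k}(t_k)\ra&=(-1)^k\,\om^*\bigl(e_{i_1}(t_1)\cdots e_{i_k}(t_k)\,\om\bigr).
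\end{aligned}
\end{equation}
The first line follows from Proposition \ref{slope}. For the second, let $\phi(x)$ be the
operator on $M$ obtained by pairing the first leg of $\cA^{-1}\cB^{-1}$ with $x\in U^+$.
Pairing $\cB\cA\cdot\cA^{-1}\cB^{-1}=1$ with $x$ of nonzero weight gives $\sum x'\phi(x'')=0$.
This recursion determines $\phi$, and it is solved by
\[
\phi\bigl(e_{i_1}(t_1)\cdots e_{i_k}(t_k)\bigr)
=(-1)^k\prod_{a<b}g_{i_bi_a}(t_a/t_b)^{-1}\,e_{i_k}(t_k)\cdots e_{i_1}(t_1),
\]
since the terms of $r$ with $k\in S$ and with $k\notin S$ cancel in pairs. Now apply \eqref{exch}.

The map $\rho$ of \eqref{rho} embeds $U^+_\beta$ into a Laurent polynomial ring $\mathcal P$,
as a module over the symmetric polynomials, and $\mathcal P$ is finitely generated over these.
The map $\pi:U_\beta^+\to{\rm Hom}(V_\mu,V_{\mu+\beta})$ commutes with $\ad\h_m$. So it kills
$\mathfrak jU^+_\beta$ for an ideal $\mathfrak j$ of finite codimension. By the Artin--Rees
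lemma it extends to a linear map $\ell$ on $\mathcal P/\mathfrak j^N\mathcal P$ for some $N$.
Such a map is a finite combination of derivatives at points. By \eqref{corr}, the
corresponding block of $(\cB\cA)_{21}$ is
\begin{equation}\label{undressed}
\ell\bigl(D(t)f_{i_1}(zt_1)\cdots f_{i_k}(zt_k)\bigr).
\end{equation}
By \eqref{dress}, conjugation by $\cD_{21}$ inserts $\prod_au^+_{i_a}(zt_a;\tp)$ to the right
of the currents, and the matrix $\prod_a\pi(u^-_{i_a}(t_a;\tp))$ on $V$. Reordering produces
$F_{i_1}(zt_1)\cdots F_{i_k}(zt_k)$ times a scalar in $\mathcal P[[p]]$. The argument for $\sE$
is the same.
\end{proof}

\begin{df}[\bf Half currents]\label{half}
On $V\otimes M$ we define
\begin{align}
E^+(z)&=1+\sum_{k\ge1}\oint\sE(t_1)\cdots\sE(t_k)
\prod_{j=1}^k\Phi_p\Bigl(\frac{t_j}{t_{j-1}},\frac{\zeta(\mu_k)}{\zeta(\mu_{j-1})}\Bigr),
\qquad t_0=Cz,\label{Eplus}\\
F^+(z)&=1+\sum_{k\ge1}(-1)^{k-1}\oint\sF(t_1)\cdots\sF(t_k)\,
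\Phi_{\tp}\Bigl(\frac{t_k}{z},\frac{\zeta(\eta_0)}{\zeta(\eta_k)}\Bigr)
\prod_{j=1}^{k-1}\Phi_{\tp}\Bigl(\frac{t_{j+1}}{t_j},\frac{\zeta(\eta_j)}{\zeta(\eta_0)}\Bigr),
\label{Fplus}\\
K^+(z)&=\exp\Bigl(-\sum_{m>0}\frac{(\tp z)^m}{1-\tp^{\,m}}\,\kappa_m\Bigr)\,\chi(\mu,\eta)\,
\exp\Bigl(\sum_{m>0}\frac{(Cz)^{-m}}{1-p^m}\,\kappa_{-m}\Bigr).
\end{align}
Here $\mu$ and $\eta$ denote $\Lambda$-weights of $V$ and of $M$. In \eqref{Eplus} and
\eqref{Fplus} the products are decomposed according to the intermediate weights:
$\mu_j,\eta_j$ are the weights immediately to the right of the $j$-th factor, and
$\mu_0,\eta_0$ are the final weights.
\end{df}

Each factor changes the weight of $V$ strictly, so a matrix element with respect to $V$ is a
finite sum of integrals. Modulo any power of $p$, the exponents of the ratios $t_{j+1}/t_j$ in a
matrix element of an integrand are bounded below, so the integrals are finite sums.

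\begin{thm}\label{gauss}
On $V_z\otimes M$ we have $F^+(z)=J_{21}$ and $E^+(z/C)=\tau(J)^{-1}$.
\end{thm}

\begin{proof}
From $J=G\cA^\cD$ and $\tau(J)=G(\cB^\cD)^{-1}$ we get
\begin{equation}\label{RH}
J_{21}=\tau(J)_{21}\,(1+\sF(z)),\qquad J^{-1}=(1-\sE(z))\,\tau(J)^{-1}.
\end{equation}
The cancellations are legitimate. Indeed, for fixed $\beta$ and modulo any power of $p$, the
operators $\cA_{21}$, $\cB$, $G$, $\cD$ and their inverses send a vector to a Laurent polynomial
in $z$, and the remaining factors are Laurent series in $z$ standing to their left.

Consider the coefficient of $z^{-n}$ in a block. In the second equation $\tau^{-1}$ multiplies
it by $sp^n$, where $s=\zeta(\mu_{\rm in})/\zeta(\mu_{\rm out})$. So $(1-\tau^{-1})^{-1}$ is
integration against $\Phi_p(t/z,s)$, and $X(z)=\tau(J)^{-1}$ satisfies
$X(z)=1+\oint\Phi_p(t/z,s)\,\sE(t)X(t)$. Iteration gives \eqref{Eplus}.

In the first equation $\tau$ multiplies that coefficient by $s\tp^{\,n}$, where
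$s=\zeta(\eta_{\rm out})/\zeta(\eta_{\rm in})$. With $Y(z)=\tau(J)_{21}$ we obtain
\[
J_{21}=1+\oint\Phi_{\tp}(t/z,s)\,Y(t)\sF(t),\qquad
Y(z)=1-\oint\Phi_{\tp}(z/t,s^{-1})\,Y(t)\sF(t).
\]
Iteration gives \eqref{Fplus}.
\end{proof}

\section{The $L$-operator and the Dynamical $RLL$ Relation}

\subsection{The $L$-operator}

\begin{df}[\bf $L$-operator]
$L(z)=F^+(z)\,K^+(z)\,E^+(z)$.
\end{df}

\begin{thm}\label{main}
Let $g_{ij}$ be any structure functions, $V_1,V_2$ any auxiliary modules, and $M$ any
restricted module, of arbitrary level. Then on $V_1\otimes V_2\otimes M$
\begin{equation}\label{RLL}
R_{12}^{[3]}(z_1/z_2)\,L_1(z_1)\,L_2^{[1]}(z_2)
=L_2(z_2)\,L_1^{[2]}(z_1)\,R_{12}(z_1/z_2).
\end{equation}
Moreover $R(z)$ satisfies the dynamical Yang--Baxter equation.
\end{thm}

The $R$ matrix on the right has nome $p$. The one on the left has nome $\tp$, and its dynamical
parameters are shifted by the weight of $M$. Thus \eqref{RLL} has the form of
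\cite[Corollary 5.2]{KK}, which is the dynamical version of \cite[Theorem 5.1]{KK}.

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Step 1: six identities on restricted modules.}
Let $M_1,M_2,M_3$ be restricted. For an ordering $\sigma=abc$ of $\{1,2,3\}$, Proposition
\ref{cocycle} allows us to put
\[
\cF_\sigma=\cF_{ab}\cF_{ab,c}=\cF_{bc}^{[a]}\cF_{a,bc}.
\]
Write $\sigma\to\sigma'$ if $\sigma'$ arises from $\sigma$ by turning two neighbours $ab$ with
$a<b$ into $ba$. There are six arrows, forming the two paths
\begin{equation}\label{paths}
123\to132\to312\to321,\qquad 123\to213\to231\to321 .
\end{equation}
Put $T_{321}=1$ and $T_\sigma=\cR_{ab}^{-1}T_{\sigma'}$ for each arrow. This is consistent by the
Yang--Baxter equation. The operator $S_\sigma=\cF_\sigma T_\sigma$ is triangular for $\sigma$.

For an arrow let $c$ be the remaining index. Let $*$ denote the shift $[c]$ if $c$ stands first,
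and no shift if $c$ stands last. Then
\begin{equation}\label{wall}
(\cF_{ab}^{\vee*})^{-1}S_\sigma=(\cF_{ba}^{*})^{-1}S_{\sigma'} .
\end{equation}
Indeed, if $c$ stands last, the left hand side is $\cR_{ab}\cF_{ab,c}\cR_{ab}^{-1}T_{\sigma'}$ by
\eqref{ABRR}. By Proposition \ref{qt} this is $\cF_{ba,c}T_{\sigma'}$, which is the right hand side.
If $c$ stands first, use $\cF_{c,ab}$ in the same way. Each side of \eqref{wall} is a product of
operators triangular for a single ordering, so only finite sums occur.

We have $T_{213}=\cR_{21,3}^{-1}$ and $T_{132}=\cR_{1,32}^{-1}$. Together with \eqref{wall} this gives
\begin{equation}\label{S}
\begin{aligned}
S_{321}&=\cF_{32}\cF_{32,1},& S_{231}&=\cF^\vee_{23}\cF_{32,1},& S_{312}&=\cF_{12}^{\vee[3]}\cF_{3,21},\\
S_{213}&=\cF_{21}\cF^\vee_{21,3},\quad& S_{123}&=\cF^\vee_{12}\cF^\vee_{21,3},\quad&
S_{132}&=\cF_{32}^{[1]}\cF^\vee_{1,32}.
\end{aligned}
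\end{equation}

\medskip\noindent{\it Step 2: lifting to the algebra.}
Call a formal sum of three-fold tensors \emph{regular} if it has the following property. Modulo
any power of $p$, and for fixed $Q$-weights of the legs, each homogeneous component is a finite
sum, the degree of leg 1 is bounded above, and the degree of leg 3 is bounded below. The regular
sums that are triangular for a given ordering form a ring.

By \eqref{defF}, $(\cF^\vee_{ab})^{\pm1}$ and $\cF_{ba}^{\pm1}$ are regular for $a<b$. We claim that
$\cF_{32,1}$, $\cF_{3,21}$, $\cF^\vee_{21,3}$ and $\cF^\vee_{1,32}$ are regular too. The factor $G\cD$
is finite modulo any power of $p$, and the coproduct of any element has its first leg bounded below
and its second leg bounded above in degree. So $G\cD$ contributes regular factors, and so does
$\cK_{21}^{-1}$. It remains to consider
\[
\cA_{32,1},\qquad \cA_{3,21},\qquad \cB_{21,3},\qquad \cB_{1,32}.
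\]
In each of these, leg 1 has degree $\le0$ and leg 3 has degree $\ge0$. This follows from \eqref{Dr}
and the definitions of $A^-$, $A^+$, $B^-$ and $B^+$ respectively, because conjugation by $\cK$ only
moves degree from the second leg of a coproduct to the first.

We now take \eqref{S} as the definition of $S_\sigma$. Both sides of \eqref{wall} are then regular
sums, and they agree on all triples of restricted modules. By Proposition \ref{faith} they are
equal. Hence \eqref{wall} holds on arbitrary modules.

\medskip\noindent{\it Step 3: conclusion.}
Take $M_1=V_{1,z_1}$ and $M_2=V_{2,z_2}$, and let $M_3$ be any $U$-module. Then \eqref{wall} says
$S_{\sigma'}=\bR^*_{ab}S_\sigma$. Following the two paths \eqref{paths}, we get
\begin{equation}\label{DYBE}
\bR_{12}^{[3]}\,\bR_{13}\,\bR_{23}^{[1]}\,S_{123}=S_{321}
=\bR_{23}\,\bR_{13}^{[2]}\,\bR_{12}\,S_{123}.
\end{equation}
To justify composing the identities, we check that all sums are finite. Read from the right, each
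product that occurs consists of three groups of factors.
\begin{enumerate}
\item Factors triangular for an ordering ending in 3. They lower the total $\Lambda$-weight of
$V_1\otimes V_2$.
\item Factors triangular for $132$ on the first path, or for $231$ on the second. They move each of
the two $\Lambda$-weights monotonically.
\item Factors triangular for an ordering beginning with 3. They raise the total $\Lambda$-weight.
\end{enumerate}
The weights of $V_1$ and $V_2$ are bounded below, so only finitely many sequences of intermediate
$\Lambda$-weights contribute to a given block. For each sequence, regularity leaves finitely many
degrees modulo any power of $p$. The same argument allows us to multiply \eqref{DYBE} by
$S_{123}^{-1}$ on the right.

For $M_3=V_{3,z_3}$ the result is the dynamical Yang--Baxter equation. For $M_3=M$, formula
\eqref{defR} and Theorem \ref{gauss} give $\bR=L(z)\,C^{z\partial_z}$ on $V_z\otimes M$, the last
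factor coming from $\Pi_{21}$. The operator $C^{z_1\partial_{z_1}+z_2\partial_{z_2}}$ commutes with
$R_{12}(z_1/z_2)$. It cancels, and \eqref{RLL} remains. \qed

\subsection{Numerical values of $p$}

We say that $V_1,V_2$ satisfy the \emph{growth condition} if, on each weight space, the norms of
$\pi_a(h_{i,m})$ and $(\pi_a\otimes\pi_b)\kappa_m$ $(a,b=1,2)$ grow at most exponentially in $|m|$.
This holds for finite dimensional modules over a quantum affine algebra with $0<q<1$. There
$\psi_i^\pm(z)$ act by rational functions, and the inverses of the matrices $(h_{i,m},h_{j,-m})$ grow
at most exponentially.

\begin{thm}\label{conv}
Assume the growth condition, and fix $C$ and a matrix element with respect to $V_1\otimes V_2$.
There is $\varepsilon>0$ with the following property. For all homogeneous $\om\in M$, $\om^*\in M^*$,
the corresponding matrix elements of both sides of \eqref{RLL}, with the integrals taken over nested
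circles, are meromorphic functions of $(\lambda,p,z_1,z_2)$ in the region
\[
\varepsilon^{-1}<|z_1/z_2|,\qquad |p\,z_1/z_2|<\varepsilon,
\]
and they are equal there.
\end{thm}

The proof is in Appendix \ref{appC}.

\section{The Case $A_{2n}^{(2)}$}

Let $0<q<1$, $I=\{1,\dots,n\}$ and $l_i=1$. Let $(c_{ab})$ be the Cartan matrix of $A_{2n}$, and put
$\bar a=2n+1-a$. The structure functions are
\[
g_{ij}(x)=\frac{q^{c_{ij}}-x}{1-q^{c_{ij}}x}\cdot\frac{q^{c_{i\bar j}}+x}{1+q^{c_{i\bar j}}x}.
\]
We take $\Lambda=\bigoplus_i\Z\epsilon_i$, $\chi(\epsilon_i,\epsilon_j)=q^{\delta_{ij}}$,
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ $(i<n)$ and $\alpha_n=\epsilon_n$, and let the $h_{i,m}$ span $\h_m$.
The vector representation has a basis $v_0,\dots,v_{2n}$ with weights
$(\mu_0,\dots,\mu_{2n})=(\epsilon_1,\dots,\epsilon_n,0,-\epsilon_n,\dots,-\epsilon_1)$.
For $1\le a\le2n$ put $i(a)=\min(a,\bar a)$, and put $\xi_a=q^a$ for $a\le n$ and $\xi_a=-q^a$ for $a>n$.
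The bosons act diagonally, and the nonzero matrix elements of the currents are
\begin{equation}\label{vect}
e_{i(a)}(z)v_a=\delta(z/\xi_a)v_{a-1},\qquad f_{i(a)}(z)v_{a-1}=(q-q^{-1})\delta(z/\xi_a)v_a .
\end{equation}
Define constants $\gamma_a,\gamma'_a$ by
\[
(q-q^{-1})\,u^+_{i(a)}(\xi_a;p)\,v_{a-1}=\gamma_av_{a-1},\qquad
u^-_{i(a)}(\xi_a;\tp)\,v_{a-1}=\gamma'_av_{a-1}.
\]
Let $\widehat\Phi_p(x,s)=\Phi_p(x,s)-\delta(x)$. It is the expansion of the same ratio of theta
functions in $1<|x|<|p|^{-1}$. Under an integral sign the term $\delta(x)$ means that the product of
currents is evaluated at $x=1$, where it is regular. In other words, the contour encloses the pole
$x=1$ of the kernel but not the poles of the operator product.

\begin{thm}\label{A2n}
For $0\le a<b\le2n$ the half currents of the vector representation are
\begin{align*}
E^+_{ba}(z)&=\gamma_{a+1}\cdots\gamma_b\oint E_{i(b)}(\xi_bt_b)\cdots E_{i(a+1)}(\xi_{a+1}t_{a+1})\,
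\Phi_p\Bigl(\frac{t_b}{Cz},s_b\Bigr)\prod_{a<j<b}\widehat\Phi_p\Bigl(\frac{t_j}{t_{j+1}},s_j\Bigr),\\
F^+_{ab}(z)&=(-1)^{b-a-1}\gamma'_{a+1}\cdots\gamma'_b
\oint F_{i(a+1)}(\xi_{a+1}t_{a+1})\cdots F_{i(b)}(\xi_bt_b)\\
&\hspace{5.5cm}\times\Phi_{\tp}\Bigl(\frac{t_b}{z},\tilde s_b^{-1}\Bigr)
\prod_{a<j<b}\widehat\Phi_{\tp}\Bigl(\frac{t_{j+1}}{t_j},\tilde s_j\Bigr).
\end{align*}
Here $s_j=\zeta(\mu_a)/\zeta(\mu_j)$ and $\tilde s_j=\zeta(\eta+\mu_a-\mu_j)/\zeta(\eta)$, where $\eta$ is the
final weight of $M$.
\end{thm}

\begin{proof}
The zeros of the $g_{ij}$ are $q^2$ for $i=j$, $q^{-1}$ for $|i-j|=1$, and $-q^{-1}$ for $i=j=n$. It follows that
$g_{i(j)i(k)}(x)^{-1}$ is regular at $x=\xi_k/\xi_j$ for all $j<k$. It vanishes there for $k=j+1$. Every
permutation other than the identity inverts two consecutive indices. So \eqref{pair} and \eqref{vect} give
\begin{align*}
v_a^*(xv_b)&=\la f_{i(a+1)}(\xi_{a+1})\cdots f_{i(b)}(\xi_b),x\ra,\\
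v_b^*(yv_a)&=(q-q^{-1})^{b-a}\la y,e_{i(b)}(\xi_b)\cdots e_{i(a+1)}(\xi_{a+1})\ra
\end{align*}
for $x\in U^+$ and $y\in U^-$. By \eqref{corr} and \eqref{dress},
\begin{align*}
\sF_{ab}(t)&=\gamma'_{a+1}\cdots\gamma'_b\,F_{i(a+1)}(\xi_{a+1}t)\cdots F_{i(b)}(\xi_bt),\\
\sE_{ba}(t)&=(-1)^{b-a-1}\gamma_{a+1}\cdots\gamma_b\,E_{i(b)}(\xi_bt)\cdots E_{i(a+1)}(\xi_{a+1}t).
\end{align*}
Substitute these in Definition \ref{half}. The result is a sum over all ways of cutting the string of
currents into blocks. In $E^+$ a cut contributes $\Phi_p$ and an uncut gap contributes $-\delta$. In $F^+$
they contribute $-\Phi_{\tp}$ and $\delta$. Summing over the two choices at each gap gives the formulae.
\end{proof}

\noindent{\it Remark.} For $n=1$ the corner entry is
\[
E^+_{20}(z)=\gamma_1\gamma_2\oint E(z')E(z'')\,
\Phi_p\Bigl(-\frac{z'}{q^2Cz},\lambda^2\Bigr)\,\widehat\Phi_p\Bigl(-\frac{qz''}{z'},q\lambda\Bigr).
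\]
The structure function of \cite{KK} is ours with $q$ replaced by $-q$. After this replacement, a
rescaling of $z$ and the substitution $\lambda=q^{2P-2}$, the kernel consists of the same theta functions as
the kernel of the half current $E^+_{-,+}$ in \cite[Definition 4.1]{KK}.

\section{Discussion}

We have shown that the half current construction of the $L$-operator needs only rational structure
functions with $g_{ij}(x)g_{ji}(1/x)=1$. The following points are not settled here.

\begin{itemize}
\item[(i)] Our $R$ matrix is defined by \eqref{defR}. We have not compared it entry by entry with the
face weights used in \cite{KK}, nor have we compared $\cF$ with the twistor of \cite{JKOS1}. Theorem
\ref{main} does not depend on either comparison.
\item[(ii)] For a general auxiliary module, the points and coefficients in Proposition \ref{currents} are
determined by the action of the currents on $V$, but we give no closed formula for them.
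\item[(iii)] Theorem \ref{conv} covers small $|p|$. Continuation to the whole range $|p|,|\tp|<1$ would
require deforming the contours.
\end{itemize}

\appendix

\section{Structure of $U$}\label{appA}

\begin{proof}[Proof of Proposition \ref{slope}]
Give $f_{i,n}$ and $e_{i,-n}$ the \emph{type} $(n,\alpha_i)\in\Z\times Q$. Order the types
lexicographically, using a total group order on $Q$ with all $\alpha_i>0$. We drop the sign $\pm$. For
homogeneous $x\ne0$ let $r_\gamma(x)$ be the component of $r(x)$ whose left factor has type $\gamma$. It
is a finite sum, and there is a least $\gamma=\gamma(x)$ with $r_\gamma(x)\neq0$. We have $x\in A$ if and
only if $\gamma(x)=0$, and $x\in B$ if and only if $\gamma(x)$ is the type of $x$.

The series $g^{-1}$ in the definition of $r$ can only increase the type of the left factor. Hence the left
factors of $x_1x_2$ have type at least $\gamma(x_1)+\gamma(x_2)$, and $A$, $B$ are subalgebras. If
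$u\in B$ has type $\gamma$ and $v\in A$ is homogeneous, the lowest components are
\begin{equation}\label{lead}
r_\gamma(uv)=u\otimes v,\qquad r_\gamma(vu)=c\,u\otimes v,
\end{equation}
where $c\ne0$ is a product of values $g_{ij}(0)^{-1}$. This proves injectivity of both multiplication maps.

Let $x$ be homogeneous and $\gamma=\gamma(x)$. By coassociativity and the minimality of $\gamma$ we have
$r_\gamma(x)\in B\otimes A$. By \eqref{lead} we can subtract from $x$ an element of $BA$, or of $AB$, so
that the result is zero or has larger $\gamma(x)$. Only finitely many types between $\gamma$ and $0$ can
occur, so the process ends. This proves surjectivity.

Let $u^\pm\in B^\pm$ have types $\gamma^\pm$. By \eqref{hopf}, $\la u^-v^-,u^+v^+\ra$ vanishes if
$\gamma^+<\gamma^-$, and also if $\gamma^-<\gamma^+$. For $\gamma^+=\gamma^-$ the stated formula follows
from \eqref{lead}. In particular the pairings of $A^-$ with $A^+$ and of $B^-$ with $B^+$ are nondegenerate.

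It remains to bound the dimensions for $A^-$ and $B^-$. If $y\in A^-$, every rational function
$\la y,e_{i_1}(z_1)\cdots e_{i_k}(z_k)\ra$ is regular at $z_1=0$. The $g_{ij}$ are finite and nonzero at $0$
and $\infty$, so by \eqref{exch} it is regular at each $z_a=0$. After multiplication by $D(z)$ it is a
Laurent polynomial of fixed total degree, with all exponents bounded below independently of $y$. Such
polynomials form a finite dimensional space. For $B^-$ use $z_k=\infty$ instead.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qt}]
Put $\bar\Delta=\cK_{21}^{-1}\Delta^{\rm op}\cK_{21}$. The defining relations give $\bar\Delta=\Delta$ on the
bosons, and
\[
\bar\Delta e_i(z)=e_i(z)\otimes1+\psi_i^-(C_1z)\otimes e_i(C_1z),\quad
\bar\Delta f_i(z)=1\otimes f_i(z)+f_i(C_2z)\otimes\psi_i^+(C_2z).
\]
By Proposition \ref{slope}, the element $x_0=(\om^*\otimes1)\Theta(\om\otimes1)$ of $U^+$ is characterized by
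$\la y,x_0\ra=\om^*(y\om)$ for all $y\in U^-$. With this and \eqref{hopf}, the relation
$\Theta\Delta(u)=\bar\Delta(u)\Theta$ reduces to \eqref{C1} for $u=e_i(z)$ and to \eqref{C2} for $u=f_i(z)$.
For a boson it says that multiplication by a power sum is self-adjoint for \eqref{pair}, which is clear.
Hence $\cR\Delta=\Delta^{\rm op}\cR$.

In the same way \eqref{hopf} and \eqref{Dr} give
\[
\Theta_{12,3}=\cK_{12}\Theta_{13}\cK_{12}^{-1}\Theta_{23},\qquad
\Theta_{1,23}=\cK_{23}\Theta_{13}\cK_{23}^{-1}\Theta_{12}.
\]
The coproduct of the bosons gives $\cK_{ab,c}=\cK_{bc}\cK_{ac}$ and $\cK_{a,bc}=\cK_{ab}\cK_{ac}$. So
$\Theta_{13}$ commutes with $\cK_{32}\cK_{12}=\cK_{13,2}$ and with $\cK_{21}\cK_{23}=\cK_{2,13}$. Therefore
\[
\cR_{12,3}=\cK_{31}\cK_{32}\Theta_{12,3}=\cK_{31}\Theta_{13}\cK_{32}\Theta_{23},\qquad
\cR_{1,23}=\cK_{31}\cK_{21}\Theta_{1,23}=\cK_{31}\Theta_{13}\cK_{21}\Theta_{12},
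\]
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{faith}]
We first show that $\mathsf P=A^-B^+H^+$ is a subalgebra. For $m>0$ the operators $\ad\h_m$ are coderivations
for $r$ and raise the degree, so they preserve $A^-$ and $B^+$. It suffices to show that $xy\in\mathsf P$ for
$x\in B^+$ and $y\in A^-$.

Make the space of linear maps $\varphi:U^-\to U$ a bimodule over $U\otimes U^+$ by
\[
\bigl((u\otimes x)\varphi\bigr)(y)=\textstyle\sum\la y',x\ra\,u\,\varphi(y''),\qquad
\bigl(\varphi(u\otimes x)\bigr)(y)=\sum\varphi(y')\,u\,\la y'',x\ra .
\]
The left factors of $y$ are bounded below in degree and the right factors above. So $\bar\Delta(x)$ acts on
the left and $\Delta(x)$ on the right with finite sums. For the inclusion $\iota$, formula \eqref{C1} says
$\bar\Delta(x)\iota=\iota\Delta(x)$ for $x=e_{i,n}$. Hence this holds for all $x\in U^+$.

Take $x\in B^+$ and evaluate at $y\in A^-$. By \eqref{Dr}, $\bar\Delta(x)$ is $x\otimes1$ plus terms whose second
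leg has positive degree. These pair to zero with the left factors of $y$, so the left hand side is $xy$. By
coassociativity, the left factors of $y$ lie in $A^-$ and the right factors of $x$ lie in $B^+$. So by
\eqref{Dr} the right hand side lies in $A^-H^+B^+=\mathsf P$.

Put $\mathsf N=H^-B^-A^+$. Filter $U$ by the number of letters $e$ and $f$. These letters commute with each
other in the associated graded algebra when one is an $e$ and the other an $f$. So \eqref{PBW} and Proposition
\ref{slope} show that $\mathsf N\otimes\mathsf P1_\nu\to U1_\nu$ is bijective. The space $\mathsf N$ has degrees
$\le0$ and $\mathsf P$ has degrees $\ge0$. Let $\mathsf P_{\ge k}$ be the part of degree at least $k$. Then
$\mathsf N\mathsf P_{\ge k}1_\nu$ is a submodule of $U1_\nu$ with restricted quotient, and these submodules
intersect in zero.
\end{proof}

\section{The Shifted Cocycle Condition}\label{appB}

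We prove Proposition \ref{cocycle} by the method of \cite{ABRR}; see also \cite{ES}. Say that $(\mu',d')$ is lower
than $(\mu,d)$ if $\mu-\mu'\in Q_+\setminus\{0\}$, or if $\mu'=\mu$ and $d'<d$. Let $[X]_k$ be the part of an
operator $X$ that preserves the weight of the $k$-th factor. Since $\lambda_i$ and $p$ are indeterminates, an
operator commuting with $Z_1$ equals $[X]_1$.

Put $\cQ=\cR^{-1}\Pi_{21}Z_1$. Equation \eqref{ABRR} says
\begin{equation}\label{diag}
\cF\cQ\cF^{-1}=Z_1 .
\end{equation}
Together with $[\cF]_1=1$ it determines $\cF$ recursively from the blocks of $\cR$, among the operators that never
raise the first factor. Hence, by Proposition \ref{qt}, none of the operators below raises factor 1 or lowers
factor 3. On such operators $[\ ]_1$ and $[\ ]_3$ are multiplicative.

Let $Z_{12}=Z_1Z_2\Pi_{12}\Pi_{21}$ and $Z_{123}$ be the operator $Z$ on $M_1\otimes M_2$ and on the triple
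product. With $Y_1=\Pi_{21}\Pi_{31}Z_1$ and $Y_3=\Pi_{13}\Pi_{23}Z_3$ we have
\[
\cQ_{1,23}=\cR_{12}^{-1}\cR_{13}^{-1}Y_1,\qquad Z_{123}\cQ_{12,3}^{-1}=Y_3\cR_{13}\cR_{23}.
\]
Now $Y_1$ commutes with $\cR_{23}$, $Y_3$ with $\cR_{12}$, and $Y_1Y_3$ with $\cR_{13}$. So the two products of the
displayed operators are
\[
Y_3\cR_{12}^{-1}\cR_{23}Y_1\qquad\text{and}\qquad Y_3\cR_{13}\cR_{23}\cR_{12}^{-1}\cR_{13}^{-1}Y_1 .
\]
They are equal by the Yang--Baxter equation. Thus $\cQ_{1,23}$ commutes with $\cQ_{12,3}$.

By \eqref{diag}, $\cF_{1,23}\cQ_{12,3}\cF_{1,23}^{-1}$ commutes with $Z_1$. It therefore equals
$[\cQ_{12,3}]_1=\cR_{23}^{-1}\Pi_{32}Z_{12}$, which $\cF_{23}^{[1]}$ conjugates to $Z_{12}$. So both
$X=\cF_{12}\cF_{12,3}$ and $X'=\cF_{23}^{[1]}\cF_{1,23}$ conjugate $\cQ_{12,3}$ to $Z_{12}$. Then $X'X^{-1}$
commutes with $Z_{12}$, and hence
\[
X'X^{-1}=[X']_3[X]_3^{-1}=[\cF_{1,23}]_3\,\cF_{12}^{-1}.
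\]
Since $[\cQ_{1,23}]_3=\cQ_{12}$, the operator $[\cF_{1,23}]_3$ solves \eqref{diag} and equals $\cF_{12}$.
Hence $X'=X$. \qed

\section{Proof of Theorem \ref{conv}}\label{appC}

Consider first $R(z)$. By Proposition \ref{ell} and the growth condition, the series $Y$ in \eqref{Grec} converges
for $\varepsilon^{-1}<|z|<\varepsilon/|p|$ if $\varepsilon$ is small. The operators $(1-\tau)^{-1}$ and
$\tau(1-\tau)^{-1}$ multiply the Laurent coefficients by bounded sequences, away from the poles $s\in p^\Z$. So by
induction $G$ and $\tau(G)$ converge in this annulus. Therefore $G$ converges for
$|p|/\varepsilon<|z|<\varepsilon/|p|$, and so does $G_{21}$. By \eqref{defF} and \eqref{defR}, $R(z)$ converges in the
stated region. The same holds with the nome $\tp$ after decreasing $\varepsilon$.

A matrix element of $L_1L_2^{[1]}$ or $L_2L_1^{[2]}$ is a finite sum of integrals. Each integrand is a product of
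kernels $\Phi$ and of a matrix element of a product of $K^+(z_1)$, $K^+(z_2)$ and total currents. Let
$t_1,\dots,t_N$ be the arguments of the total currents from left to right. The number $N$ is bounded in terms of the
chosen weights of $V_1\otimes V_2$. By \eqref{total}, a total current is an expression \eqref{undressed}, or its
analogue for $e$, conjugated by an exponential of bosons.

In the factor $M$, move all annihilation operators to the right and all creation operators to the left. On $\om$ and
$\om^*$ they produce Laurent polynomials. By the growth condition, each contraction is a convergent power series in
$p$ and one of the monomials
\[
t_a/z_j,\qquad pt_b/t_a\ \ (a\le b),\qquad pz_j/t_a,\qquad pz_j/z_k .
\]
What remains is a correlation function of the Drinfeld currents. Any two of these currents can be interchanged after
multiplication by fixed polynomials in the ratio of their arguments. Since $M$ is restricted, the correlation function
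is a Laurent polynomial divided by a product of these polynomials. The denominators within one total current are
cancelled by $D$.

Hence there is $\varepsilon_0>0$, independent of $\om$ and $\om^*$, such that the integrand converges when all of
$|t_1/z_j|$, $|t_{a+1}/t_a|$ and $|pz_j/t_N|$ are less than $\varepsilon_0$. Its only poles there are those of the
kernels at $s\in p^\Z$ or $s\in\tp^{\,\Z}$. Nested circles with these properties exist in the stated region if
$\varepsilon\le\varepsilon_0^{N+1}$. For generic $\lambda$ the integrals are holomorphic at $p=0$, and their Taylor
series are the formal integrals. So the two sides of \eqref{RLL} agree near $p=0$ by Theorem \ref{main}, and in the
whole region by analytic continuation. \qed

\end{document}
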